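\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\scS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tor}{\operatorname{tor}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Signs of eigenvalues]{Signs of eigenvalues and abelian Lie group arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Liu, Tran and Yoshinaga that the
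$G$-Tutte polynomial determines the Poincar\'e polynomial of the complement
of an arrangement over a non-compact abelian Lie group $G$ with finitely many
components.

Write $G=K\times\R$ and multiply the first factor by a suitable negative
integer. In rank $r$, the induced operator on the $k$-th compactly supported
cohomology group of the complement has only eigenvalues of sign $(-1)^{k-r}$.
Contraction of a non-loop reverses this sign, so the deletion-contraction
sequence breaks into short exact sequences. The argument works over $\Z$ and
treats all such groups $G$ at once.
\end{abstract}

\keywords{$G$-Tutte polynomial, Poincar\'e polynomial, abelian arrangement,
deletion-contraction}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The Betti numbers of the complement of an arrangement can often be read from
a polynomial of Tutte type. The classical instances are real and complex
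hyperplane arrangements (Zaslavsky \cite{zas}, Orlik-Solomon \cite{os}),
the associated subspace arrangements (Goresky-MacPherson \cite{gm},
Bj\"orner \cite{bjo}), and toric arrangements (Looijenga \cite{loo},
De Concini-Procesi \cite{dp}, Moci \cite{moci}).

Liu, Tran and Yoshinaga \cite{lty} found a common formula for arrangements of
these kinds defined over the integers. A finite list $\A$ in a finitely
generated abelian group $\Gamma$ defines an arrangement of subgroups in
$\Hom(\Gamma,G)$. If $G$ is a non-compact abelian Lie group with finitely many
components, they proved that the Poincar\'e polynomial of the complement is a
specialization of the $G$-Tutte polynomial of $\A$.

The difficulty is to show that the deletion-contraction sequence breaks into
short exact sequences. In \cite[\S 7]{lty} this is done by constructing
generators. One defines torus cycles and, along flags of layers, meridian
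cycles. One then lifts these cycles from the deletion by a double induction,
and shows by a Mayer-Vietoris argument that they generate the homology.
Later work builds on this result. Bazzocchi, Pagaria and Pismataro
\cite[\S 4]{bpp} extend it to non-central arrangements, quoting \cite{lty}
for the central case, and Bibby and Ramsey \cite{br} use \cite{bpp} when $G$
is non-compact. For $G=\C^\times$, Moci and Pagaria \cite{mp} obtain the
additive cohomology of any arrangement of subtori from the homotopy type of
the one-point compactification of its union.

Our aim is a proof of the full theorem that uses no cycles, layers, tubular
neighborhoods or spectral sequences. It rests on one observation. Write
$G=K\times\R$ and consider the endomorphism
\[
(x,s)\longmapsto(nx,s),
\]
where $n$ is negative and congruent to $1$ modulo all the torsion involved.
It acts on the compactly supported cohomology of the complement, and in degree
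$k$ all its eigenvalues have sign $(-1)^{k-\rank\Gamma}$. The map that has to
vanish goes from the deletion to the contraction. It preserves the degree and
lowers the rank by one, so it intertwines two operators with no common
eigenvalue.

This is an elementary substitute for the purity arguments of algebraic
geometry, which were applied to arrangements in, for example,
\cite{sha,loo,be}. The use of multiplication by $n$ to separate cohomological
degrees is known as Lieberman's trick (see \cite{kle}). The effect of a factor
$\R$ on compactly supported cohomology is exploited, by other means, in
Petersen's work on configuration spaces \cite{pet}. The deletion-contraction
scheme, and the passage from the recursion to the closed formula, are those of
\cite{lty}. The new ingredient, as far as we know, is the endomorphism above
together with its sign rule.

The paper is arranged as follows.

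In \S\ref{sec:background} we fix notation and state the textbook facts on
compactly supported cohomology that we use. No result about arrangements is
assumed.

In \S\ref{sec:poinc} we prove the sign rule (Theorem \ref{thm:sign}) and deduce
the formula for the Poincar\'e polynomial (Theorem \ref{thm:poin}).
Torsion-freeness of the integral homology comes out of the same induction.

In \S\ref{sec:meridian}, which is not needed for the formula, we show that
generation by meridian cycles follows as a consequence.

\medskip

\noindent
\emph{Conventions}:
Lists may have repeated elements, and sublists are distinguished by their
indices. All groups are written additively, with $S^1=\R/\Z$. Homology and
cohomology have integer coefficients, and
$P_M(t)=\sum_j\rank H_j(M)\,t^j$.

\section{Background}
\label{sec:background}

\subsection{Arrangements and $G$-Tutte polynomials}
\label{subsec:arr}

The definitions here are those of \cite{lty}. Throughout, $G$ is a non-compact
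abelian Lie group with finitely many components. Thus
\[
G=F\times(S^1)^p\times\R^q,\qquad q>0,
\]
with $F$ finite. Put $g=\dim G=p+q$.

Let $\Gamma$ be a finitely generated abelian group of rank $r=r_\Gamma$, and
let $\A$ be a finite list in $\Gamma$. The Lie group
\[
X=\Hom(\Gamma,G)\simeq\Hom(\Gamma_{\tor},G)\times G^{r}
\]
has dimension $gr$. Define
\[
H_\alpha=\{x\in X\mid x(\alpha)=0\},\qquad
\M(\A)=X\smallsetminus\bigcup_{\alpha\in\A}H_\alpha .
\]
For a sublist $\scS\subset\A$, let $r_\scS=\rank\langle\scS\rangle$ and
$m(\scS;G)=\#\Hom((\Gamma/\langle\scS\rangle)_{\tor},G)$.
The \emph{$G$-Tutte polynomial} and the \emph{$G$-characteristic polynomial}
are
\begin{align*}
T_\A^G(x,y)&=\sum_{\scS\subset\A}m(\scS;G)(x-1)^{r_\A-r_\scS}(y-1)^{\#\scS-r_\scS},\\
\chi_\A^G(t)&=\sum_{\scS\subset\A}(-1)^{\#\scS}m(\scS;G)\,t^{r-r_\scS}.
\end{align*}
Comparing terms gives
\begin{equation}
\label{eq:chiT}
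\chi_\A^G(t)=(-1)^{r_\A}t^{r-r_\A}\,T_\A^G(1-t,0).
\end{equation}

Fix $\alpha\in\A$. The \emph{deletion} is the list
$\A'=\A\smallsetminus\{\alpha\}$ in $\Gamma$. The \emph{contraction} $\A''$ is
the image of $\A'$ in $\Gamma''=\Gamma/\langle\alpha\rangle$. Since
$\Hom(\Gamma'',G)=H_\alpha$, the space $\M(\A'')=\M(\A')\cap H_\alpha$ is closed
in $\M(\A')$, with complement $\M(\A)$. If $\scS\subset\A'$ has image
$\overline{\scS}\subset\A''$, then
\begin{equation}
\label{eq:quot}
\Gamma''/\langle\overline{\scS}\rangle=\Gamma/\langle\scS\cup\{\alpha\}\rangle .
\end{equation}
Separating the sublists that contain $\alpha$ from the others, we obtain
\begin{equation}
\label{eq:chirec}
\chi_\A^G(t)=\chi_{\A'}^G(t)-\chi_{\A''}^G(t).
\end{equation}

We call $\alpha$ a \emph{loop} if it is a torsion element. In that case
$r_{\Gamma''}=r$. Moreover $x\mapsto x(\alpha)$ takes finitely many values, so
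$H_\alpha$ is open as well as closed in $X$, and $\M(\A')$ is the topological
disjoint union of $\M(\A)$ and $\M(\A'')$. If $\alpha$ is not a loop, then
$r_{\Gamma''}=r-1$.

\subsection{Compactly supported cohomology}
\label{subsec:hc}

We write $H_c^*$ for Alexander-Spanier cohomology with compact supports.
Besides the K\"unneth formula, we use two standard facts
(see \cite[Chapter 6]{spa} and \cite[\S 3.3]{hat}).
\begin{itemize}
\item[(A)]
On pairs $(Y,Z)$, with $Y$ locally compact Hausdorff and $Z$ closed in $Y$,
the groups $H_c^k(Y,Z)$ and the long exact sequence of a triple are functorial
for proper maps. There is a canonical isomorphism
$H_c^k(Y,Z)\simeq H_c^k(Y\smallsetminus Z)$.
\item[(B)]
(Poincar\'e duality.) For an oriented $d$-manifold $M$ we have
$H_c^k(M)\simeq H_{d-k}(M)$, compatibly with inclusions of open subsets.
\end{itemize}

\section{Poincar\'e polynomials for non-compact groups}
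\label{sec:poinc}

\subsection{The endomorphism $\Phi$}
\label{subsec:phi}

Write $G=K\times\R$, where $K=F\times(S^1)^p\times\R^{q-1}$. This is where the
non-compactness of $G$ enters.

\begin{definition}
An integer $n$ is \emph{admissible} for $\A$ if $n<0$ and $n-1$ annihilates
$F$ and the groups $(\Gamma/\langle\scS\rangle)_{\tor}$ for all
$\scS\subset\A$.
\end{definition}

If $N$ is the product of the orders of these finite groups, then $1-2N$ is
admissible. By \eqref{eq:quot}, an integer admissible for $\A$ is admissible
for $\A'$ and for $\A''$.

Fix an admissible $n$. On $X=\Hom(\Gamma,K)\times\Hom(\Gamma,\R)$ define
\[
\Phi(x,v)=(nx,v).
\]
This map is proper because $n\neq0$. It is composition with an endomorphism of
$G$, so it sends every $H_\alpha$ into itself, and on
$H_\alpha=\Hom(\Gamma'',G)$ it is the map $\Phi$ attached to $\Gamma''$.
Put $U=\bigcup_{\alpha\in\A}H_\alpha$. Although $\Phi$ need not preserve
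$\M(\A)$, it is a proper self-map of the pair $(X,U)$. By (A) it induces an
operator $\Phi^*$ on
\[
H_c^k(\M(\A))=H_c^k(X,U).
\]

\begin{lemma}
\label{lem:base}
The group $H_c^k(X)$ is free of finite rank, and $\Phi^*$ acts on it as a
scalar of sign $(-1)^{k-r}$.
\end{lemma}

\begin{proof}
Let $E=\Hom(\Gamma_{\tor},G)\times F^r$, a finite group annihilated by $n-1$.
Then
\[
X\simeq E\times(S^1)^{pr}\times\R^{(q-1)r}\times\R^{r},
\qquad
\Phi=\mathrm{id}\times n\times n\times\mathrm{id}.
\]
By the K\"unneth formula,
\[
H_c^k(X)\simeq H^0(E)\otimes H^{k-qr}\bigl((S^1)^{pr}\bigr)\otimes H_c^{qr}(\R^{qr}).
\]
The operator $\Phi^*$ is the identity on the first factor and is $n^{k-qr}$ on
the second. On the third it is the sign of the determinant, namely
$(-1)^{(q-1)r}$. As $n<0$, the product has sign
$(-1)^{k-qr+(q-1)r}=(-1)^{k-r}$.
\end{proof}

\subsection{Deletion-contraction sequences}
\label{subsec:delcont}

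Let $\alpha\in\A$ and $U'=\bigcup_{\beta\in\A'}H_\beta$. Since
$U\smallsetminus U'=\M(\A'')$, the exact sequence of the triple $(X,U,U')$ reads
\begin{equation}
\label{eq:les}
\begin{split}
\cdots\longrightarrow H_c^{k-1}(\M(\A''))&\longrightarrow H_c^k(\M(\A))\\
&\longrightarrow H_c^k(\M(\A'))\overset{\rho}{\longrightarrow}
H_c^k(\M(\A''))\longrightarrow\cdots .
\end{split}
\end{equation}
All its maps commute with $\Phi^*$. Indeed, $\Phi$ is a proper self-map of the
triple, and the identification of $H_c^*(U,U')$ with
$H_c^*(H_\alpha,H_\alpha\cap U')$ is induced by an inclusion of
$\Phi$-stable pairs.

\begin{theorem}
\label{thm:sign}
Let $n$ be admissible for $\A\subset\Gamma$, and let $r=r_\Gamma$.
For every $k$, the following hold.
\begin{itemize}
\item[(i)]
The group $H_c^k(\M(\A))$ is free of finite rank. Every eigenvalue $\lambda$ of
$\Phi^*$ on $H_c^k(\M(\A))\otimes\C$ is real and satisfies
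$(-1)^{k-r}\lambda>0$.
\item[(ii)]
If $\alpha\in\A$ is not a loop, then \eqref{eq:les} gives an exact sequence
\[
0\to H_c^{k-1}(\M(\A''))\to H_c^k(\M(\A))\to H_c^k(\M(\A'))\to0.
\]
\end{itemize}
\end{theorem}

\begin{proof}
We use induction on $\#\A$, for all $\Gamma$ simultaneously. The case
$\A=\emptyset$ is Lemma \ref{lem:base}. Otherwise take any $\alpha\in\A$.
By induction, (i) holds for $\A'$ and $\A''$.

Suppose that $\alpha$ is a loop. Then $\M(\A)$ is open and closed in $\M(\A')$,
so the map $H_c^k(\M(\A))\to H_c^k(\M(\A'))$ is injective. Property (i) passes
to $\Phi^*$-stable subgroups.

Suppose that $\alpha$ is not a loop, so that $r_{\Gamma''}=r-1$.
The eigenvalues on the source of $\rho$ have sign $(-1)^{k-r}$, and those on
its target have sign $(-1)^{k-r+1}$. The image of $\rho\otimes\C$ is a quotient
of the source and a subspace of the target, so an eigenvalue on it would have
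both signs. Hence $\rho\otimes\C=0$. The target of $\rho$ is free, so $\rho=0$
in every degree. This proves (ii).

The two outer groups in (ii) are free of finite rank, and their eigenvalues
have signs $(-1)^{(k-1)-(r-1)}$ and $(-1)^{k-r}$. These signs agree, so (i)
holds for the middle group.
\end{proof}

\begin{corollary}
\label{cor:rec}
The homology $H_*(\M(\A))$ is free of finite rank. If $\alpha\in\A$ is not a
loop, then $H_*(\M(\A))\to H_*(\M(\A'))$ is surjective. Moreover,
\[
P_{\M(\A)}(t)=
\begin{cases}
P_{\M(\A')}(t)-P_{\M(\A'')}(t)&\text{if $\alpha$ is a loop,}\\
P_{\M(\A')}(t)+t^{g-1}P_{\M(\A'')}(t)&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{proof}
The complements are open subsets of Lie groups, hence orientable manifolds,
so freeness follows from (B). For a loop, the formula expresses the disjoint
union $\M(\A')=\M(\A)\sqcup\M(\A'')$. Otherwise the three manifolds
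$\M(\A'')$, $\M(\A)$, $\M(\A')$ have dimensions $gr-g$, $gr$, $gr$.
With $j=gr-k$, duality turns Theorem \ref{thm:sign} (ii) into
\[
0\to H_{j-g+1}(\M(\A''))\to H_j(\M(\A))\to H_j(\M(\A'))\to0.
\qedhere
\]
\end{proof}

\subsection{Poincar\'e polynomials}
\label{subsec:formula}

We can now prove the main theorem of \cite[\S 7]{lty}.

\begin{theorem}[Liu-Tran-Yoshinaga]
\label{thm:poin}
Let $\A$ be a finite list in a finitely generated abelian group $\Gamma$.
Let $G$ be a non-compact abelian Lie group of dimension $g$ with finitely many
components. Then
\begin{equation}
\label{eq:poin}
\begin{split}
P_{\M(\A)}(t)
&=(-t^{g-1})^{r_\Gamma}\,\chi_\A^G\left(-\frac{P_G(t)}{t^{g-1}}\right)\\
&=P_G(t)^{r_\Gamma-r_\A}\,t^{r_\A(g-1)}\,
T_\A^G\left(\frac{P_G(t)}{t^{g-1}}+1,\,0\right).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
The two expressions on the right are equal by \eqref{eq:chiT}. Denote them by
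$Q_\A$. For the empty list,
\[
Q_\emptyset=\#\Hom(\Gamma_{\tor},G)\cdot P_G(t)^{r_\Gamma}=P_X(t).
\]
For $\alpha\in\A$, equation \eqref{eq:chirec} gives
\[
Q_\A=Q_{\A'}-(-t^{g-1})^{r_\Gamma-r_{\Gamma''}}\,Q_{\A''}.
\]
The exponent $r_\Gamma-r_{\Gamma''}$ is $0$ for a loop and $1$ otherwise.
This is the recursion of Corollary \ref{cor:rec}, and the theorem follows by
induction on $\#\A$.
\end{proof}

\begin{remark}
For $G=\C$, the map $\Phi$ is complex conjugation up to a positive rescaling of
the imaginary axis. The sign rule is then the Poincar\'e dual of a familiar
fact: conjugation acts by $(-1)^j$ on the $j$-th cohomology of the complement
of a complexified real arrangement. For general $G$, the congruence condition
on $n$ keeps $\Phi$ from permuting the components of the intersections, which
would spoil the signs.
\end{remark}

\begin{remark}
For compact $G$ there is no factor $\R$ to leave fixed. Multiplication by $n$
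then acts on $H^k(X)$ with sign $(-1)^k$ whatever the rank, and it no longer
separates the deletion from the contraction. The formula itself fails: for
$G=S^1$ and $\A=\{1\}\subset\Z$, the complement is contractible, while the
right-hand side of \eqref{eq:poin} is $2+t$.
\end{remark}

\section{Meridian cycles}
\label{sec:meridian}

The proof in \cite{lty} also yields generators of $H_*(\M(\A))$. For
completeness we derive these from Corollary \ref{cor:rec}. We first recall
their definition.

Let $\A_0\subset\A$ be the list of loops. Then
$\M(\A_0)=C\times\Hom(\Gamma,\R^q)$, where $C$ is a union of components of
$\Hom(\Gamma,F\times(S^1)^p)$. Choose $v\in\Hom(\Gamma,\R^q)$ that vanishes on
no non-loop of $\A$. Then $C\times\{v\}\subset\M(\A)$, and a class coming from
a component of $C\times\{v\}$ is called a \emph{torus cycle}.

Let $L\subset\M(\A_0)$ be a component of $H_\alpha$ for a non-loop $\alpha$,
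and put
\[
\M^L(\A)=L\smallsetminus\bigcup_{\beta\in\A,\ H_\beta\not\supset L}H_\beta .
\]
Contracting all $\beta$ with $H_\beta\supset L$ gives a list in a group of rank
$r-1$, and $\M^L(\A)$ is the part of its complement that lies in the component
$L$. The normal bundle of $L$ is trivial, and taking the product with a small
normal sphere defines the tube map
\[
\mu_L:H_j(\M^L(\A))\longrightarrow H_{j+g-1}(\M(\A)).
\]
By recursion on the rank, a \emph{meridian cycle} is either a torus cycle or the
image under some $\mu_L$ of a meridian cycle of $\M^L(\A)$. (In \cite{lty} the
sphere may also be replaced by a point. We do not need these extra cycles.)

\begin{proposition}[\cite{lty}]
The group $H_*(\M(\A))$ is generated by meridian cycles.
\end{proposition}

\begin{proof}
By induction on $r$, it suffices to show that torus cycles and the images of
the maps $\mu_L$ generate. Let $\alpha_1,\dots,\alpha_s$ be the non-loops of
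$\A$, let $\A_i=\A_0\cup\{\alpha_1,\dots,\alpha_i\}$, and let $N_i$ be the kernel
of $H_*(\M(\A))\to H_*(\M(\A_i))$. Thus $N_0\supset\cdots\supset N_s=0$.
The inclusion $C\times\{v\}\subset\M(\A_0)$ is a homotopy equivalence, so torus
cycles generate modulo $N_0$.

Let $\gamma\in N_{i-1}$. By the exact sequence of the pair
$(\M(\A_{i-1}),\M(\A_i))$ and the Thom isomorphism, the image of $\gamma$ in
$H_*(\M(\A_i))$ has the form $\sum_L\mu_L(\gamma_L)$. Here $L$ runs over the
components of $H_{\alpha_i}$ that meet $\M(\A_{i-1})$, and
$\gamma_L\in H_*(\M^L(\A_i))$.

If $\beta\in\A$ becomes a loop in $\Gamma/\langle\alpha_i\rangle$, then
$H_\beta$ either contains $L$ or misses it, so $\beta$ has no effect on $\M^L$.
For every other $\beta$ we have $H_\beta\not\supset L$. Passing from $\M^L(\A)$
to $\M^L(\A_i)$ therefore amounts to deleting non-loops from a list in
$\Gamma/\langle\alpha_i\rangle$, within the component $L$. By Corollary
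\ref{cor:rec}, each $\gamma_L$ lifts to a class
$\widetilde\gamma_L\in H_*(\M^L(\A))$. Tube maps commute with open inclusions,
so $\gamma-\sum_L\mu_L(\widetilde\gamma_L)\in N_i$. Since $N_s=0$, this
completes the proof.
\end{proof}

\end{document}
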